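\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage[margin=1in]{geometry}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Nd}{{N_\bullet}}
\newcommand{\Ju}{{\underline{J}}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Mac}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sx}{\mathsf{X}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
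\newtheorem*{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Cherednik operators for wreath Macdonald polynomials]
{Difference operators and Cherednik operators for wreath Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for $q$-difference operators of every order which are diagonalized by the wreath Macdonald $P$-polynomials attached to an arbitrary affine Weyl group element. They come from an expression for these polynomials as alternants of nonsymmetric Macdonald polynomials with parameters $(q^r,t/q)$.
\end{abstract}

\maketitle

\section{Introduction}

Haiman's \textit{wreath Macdonald polynomials} \cite{Hai,BF} are symmetric functions in $r$ alphabets, defined by two triangularity conditions. The order in these conditions depends on an $r$-core and on a permutation $u$ of $I=\Z/r\Z$, or equivalently on an element of the affine Weyl group of type $A_{r-1}$ \cite{OS2}. The translation elements correspond to one particular permutation, which we call $u_0$.

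Orr and Shimozono \cite{OS1} announced first-order $q$-difference operators which have the polynomials for $u=u_0$ as eigenfunctions. Orr, Shimozono and Wen \cite{OSW} proved this and constructed operators of every order; theirs is the strongest result of this kind that we know. Their higher operators are ordered products of noncommuting factors, which they expect to simplify. The proof rests on Wen's theorem on the quantum toroidal algebra \cite{Wen}. That theorem is established for $r\ge3$ (see the introductions of \cite{RW,AW}), and it is not known to have a counterpart for other $u$ \cite[\S1.2]{OS2}.

In this paper we construct difference operators $\Mac^{(i)}_n$ of every order $n$, for \emph{every} permutation $u$ and every $r\ge1$ (Theorem~\ref{T:main}). The formula has the same shape as Macdonald's: each term is a ratio of Vandermonde determinants, times first-order weights, times \emph{commuting} shifts. For $n>1$ it is new even when $u=u_0$. We also obtain a formula for the eigenfunctions. Every wreath Macdonald $P$-polynomial is the alternant of a single nonsymmetric Macdonald polynomial with parameters $(q^r,t/q)$, and every color-symmetric Laurent polynomial in the Cherednik operators gives an eigenoperator (Theorem~\ref{T:alt}).

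The proofs start from Haiman's triangularity conditions and use neither geometry nor the quantum toroidal algebra. Their ingredients are (i) the commutativity of Cherednik's operators \cite{Ch} and (ii) the kernel of Mimachi and Noumi \cite{MN}. The idea of bringing in Cherednik operators has precedents in the Schur duality of Varagnolo and Vasserot \cite{VV} and in the work of Takemura and Uglov on the spin Calogero--Sutherland model \cite{TU}. Partial antisymmetrizations of nonsymmetric Macdonald polynomials have been studied as polynomials with \emph{prescribed symmetry} \cite{BDF,Ba}. As far as we know, they have not previously been identified with Haiman's polynomials.

\section{Macdonald polynomials}

Let $\K=\Q(q,t)$, and let $\Y$ be the set of partitions, with dominance order $\unlhd$. For real vectors, $v\unlhd v'$ and $v\lhd v'$ refer to weak and strict dominance of the decreasing rearrangements. We write $\Delta(z_1,\dotsc,z_m)=\prod_{a<b}(z_a-z_b)$.

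\subsection{Macdonald operators}
Let $\sT_{q,S}$ multiply each $x_k$ with $k\in S$ by $q$. Macdonald's operators \cite[VI.3--4]{Mac} are
\begin{align}\label{E:M}
\Mac_n=\sum_{\substack{S\subset\{1,\dotsc,N\}\\|S|=n}}
\frac{\sT_{t,S}(\Delta(x))}{\Delta(x)}\,\sT_{q,S}.
\end{align}
The eigenvalue of $\Mac_n$ on $P_\la(x_1,\dotsc,x_N;q,t)$ is the elementary symmetric function $e_n$ of the monomials $q^{\la_k}t^{N-k}$, $1\le k\le N$.

\subsection{Cherednik operators}
Fix $r\ge1$ and put
\[
p=q^r,\qquad \tau=t/q.
\]
These are algebraically independent. On $\K[z_1,\dotsc,z_N]$, let $s_a$ exchange $z_a$ and $z_{a+1}$, let $\partial_a=(z_a-z_{a+1})^{-1}(1-s_a)$, and set
\begin{gather*}
T_a^+=\tau-(z_a-\tau z_{a+1})\partial_a,\qquad
T_a^-=1-(z_a-\tau z_{a+1})\partial_a,\\
(\omega f)(z_1,\dotsc,z_N)=f(z_2,\dotsc,z_N,pz_1).
\end{gather*}
The $T_a^+$ satisfy the braid relations, and
\begin{align}\label{E:rel}
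T_a^+T_a^-=T_a^-T_a^+=\tau,\qquad
\omega T_a^\pm=T_{a+1}^\pm\omega\quad(a\le N-2).
\end{align}
Given a total order $\prec$ on $\{1,\dotsc,N\}$, let $\ep(a,b)$ be $+$ if $a\succ b$ and $-$ if $a\prec b$. Define
\begin{align}\label{E:Y}
Y_a=Y_a^\prec=T_{a-1}^{\ep(a,a-1)}\dotsm T_1^{\ep(a,1)}\,\omega\,
T_{N-1}^{\ep(a,N)}\dotsm T_a^{\ep(a,a+1)}.
\end{align}
When $\prec$ is the usual order, these are Cherednik's operators, and they commute \cite{Ch}. (Up to scalars they are the operators \cite[(1.7)]{MN}, with the variables numbered backwards.)

\begin{prop}\label{P:E}
For any $\prec$ the operators $Y_a$ commute. They have a joint eigenbasis $\{E^\prec_\eta:\eta\in\Z_{\ge0}^N\}$, determined by the conditions that $z^\eta$ has coefficient $1$ in $E^\prec_\eta$ and
\[
Y_aE^\prec_\eta=p^{\eta_a}\tau^{d_a(\eta)}E^\prec_\eta,\qquad
d_a(\eta)=\#\{b:\eta_b<\eta_a\}+\#\{b\prec a:\eta_b=\eta_a\}.
\]
If $\theta\in[0,1)^N$ is strictly increasing along $\prec$, then every other monomial $z^\zeta$ of $E^\prec_\eta$ satisfies $\zeta+\theta\lhd\eta+\theta$.
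\end{prop}

For the usual order these are the \emph{nonsymmetric Macdonald polynomials}. In general they are, up to conventions, the permuted-basement polynomials of \cite{Fe,Al}, which Ferreira showed to be eigenfunctions of commuting operators. We need the triangularity in the exact form stated, so we prove Proposition~\ref{P:E} in \S\ref{SS:E}.

\section{Wreath Macdonald polynomials}

Let $\La^{\otimes I}$ be the $\K$-algebra of symmetric functions in alphabets $X^{(i)}$, $i\in I$. When an integer is required, we represent $i\in I$ by an element of $\{0,\dotsc,r-1\}$.

\subsection{Cores and quotients}
Let $\la\in\Y$ and $j\in I$. The elements of $\{\la_k-k:k\ge1\}$ congruent to $j$ can be written uniquely as $r(\la^{(j)}_l-l)+c_j$, $l\ge1$, with $\la^{(j)}\in\Y$ and $c_j\in\Z$. The tuple $(\la^{(j)})_{j\in I}$ is the $r$-quotient of $\la$. The $r$-core of $\la$ is the partition with the same $c_j$ and empty quotient. The quotient is a bijection from the set $\Y^\gamma$ of partitions with core $\gamma$ onto $\Y^I$ \cite{JK}. Hence, for any permutation $u$ of $I$, the products of Schur functions
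\[
s^u_\la=\prod_{i\in I}s_{\la^{(u(i))}}[X^{(i)}]\qquad(\la\in\Y^\gamma)
\]
form a basis of $\La^{\otimes I}$.

\subsection{Definition of the $P$-polynomials}
For a monomial $a$ in $q^{\pm1},t^{\pm1}$, let $\cP_{1-a\chi^{\pm1}}$ be the $\K$-algebra automorphism of $\La^{\otimes I}$ given on power sums by
\[
\mathsf p_d[X^{(i)}]\mapsto \mathsf p_d[X^{(i)}]-a^d\,\mathsf p_d[X^{(i\pm1)}].
\]
Put $\Phi=\cP_{1-q\chi}\cP_{1-t\chi}^{-1}$.

\begin{dfn}\label{D:P}
For $\la\in\Y^\gamma$, the wreath Macdonald polynomial $P^u_\la\in\La^{\otimes I}$ is characterized by
\[
P^u_\la\in s^u_\la+\sum_{\mu\in\Y^\gamma,\ \mu\lhd\la}\K s^u_\mu,\qquad
\Phi(P^u_\la)\in\K^\times s^u_\la+\sum_{\mu\in\Y^\gamma,\ \mu\rhd\la}\K s^u_\mu.
\]
\end{dfn}

This is Haiman's definition in the generality of \cite[\S3]{OS2}, with $q$ inverted as in the main theorem of \cite{OS1}. Indeed, Haiman's $\tilde H$ is such that $\cP_{1-t^{-1}\chi^{-1}}\tilde H$, which is a multiple of $P$, has the first kind of triangularity and $\cP_{1-q\chi^{-1}}\tilde H$ has the second. It remains to note that in degree $d$
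\begin{align}\label{E:Phi-inv}
\cP_{1-q^{-1}\chi^{-1}}\cP_{1-t^{-1}\chi^{-1}}^{-1}=\tau^d\,\Phi.
\end{align}
The reversed quotient used in \cite{OS1} corresponds to
\[
u_0(i)=-1-i,
\]
so the polynomial $P^\Gamma_\la(q^{-1},t)$ of that paper is $P^{u_0}_\la$. We will not assume the existence or uniqueness of $P^u_\la$; both come out of \S\ref{SS:Cauchy}.

\begin{rem}\label{R:sym}
Rotating the alphabets commutes with $\Phi$. By \eqref{E:Phi-inv}, inverting $q,t$ and substituting $X^{(i)}\mapsto X^{(-i)}$ turns $P^u_\la$ into $P^{u'}_\la$, where $u'(i)=u(-i)$. These symmetries connect $u_0$ to at most $2r$ of the $r!$ permutations.
\end{rem}

\section{Wreath Macdonald difference operators}

\subsection{Finitely many variables}
Fix a permutation $u$, an $r$-core $\gamma$, and a positive integer $N\ge\ell(\gamma)$. For $i\in I$, define $N_i$ and $h(i)\in\{0,\dotsc,r-1\}$ by
\[
N_i=\#\{1\le k\le N:\gamma_k-k\equiv u(i)\},\qquad h(i)\equiv u(i)+N\pmod r.
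\]
We write $f(X_\Nd)$ for the specialization of $f\in\La^{\otimes I}$ to the variables $x^{(i)}=(x^{(i)}_1,\dotsc,x^{(i)}_{N_i})$. It lies in the ring $\La_\Nd$ of polynomials invariant under $\fS_\Nd=\prod_i\fS_{N_i}$.

Cut $\{1,\dotsc,N\}$ into consecutive \emph{blocks} $\cB_0,\dotsc,\cB_{r-1}$ of sizes $N_0,\dotsc,N_{r-1}$. Let $\Y^\gamma_N$ consist of the $\la\in\Y^\gamma$ with at most $N$ parts. Since $c_{u(i)}+N=rN_i+h(i)$, a partition $\la\in\Y^\gamma$ lies in $\Y^\gamma_N$ exactly when $\ell(\la^{(u(i))})\le N_i$ for all $i$. In that case let $\eta(\la)\in\Z_{\ge0}^N$ be the vector whose entries on $\cB_i$ are $\la^{(u(i))}_l+N_i-l$ for $l=1,\dotsc,N_i$. Then
\begin{align}\label{E:beads}
\{\la_k+N-k:1\le k\le N\}=\{r\eta(\la)_a+h(i):i\in I,\ a\in\cB_i\},
\end{align}
and $\eta$ is a bijection from $\Y^\gamma_N$ to the vectors in $\Z^N_{\ge0}$ which decrease strictly on each block.

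The subset $\Y^\gamma_N\subset\Y^\gamma$ is closed upward under dominance. Therefore the $P^u_\la(X_\Nd)$ with $\la\in\Y^\gamma_N$ form a basis of $\La_\Nd$, and the others vanish. For $\la\in\Y^\gamma_N$ we define sets of cardinality $N_i$ by
\[
\sS^{(i)}_\la=\{q^{\la_k}t^{N-k}:1\le k\le N,\ \la_k-k\equiv u(i)\}.
\]

\subsection{Difference operators}
We borrow the following notation from \cite{OS1}. A \emph{selection} $\Ju=(J,\sk)$ is a nonempty set $J\subset I$ with a choice of one variable $x^{(j)}_{\sk(j)}$ for each $j\in J$. It determines monomials $\sx^{(j)}_\Ju$, $j\in I$, by
\[
\sx^{(j)}_\Ju=x^{(j)}_{\sk(j)}\quad(j\in J),\qquad
\sx^{(j)}_\Ju=q\,\sx^{(j+1)}_\Ju\quad(j\notin J).
\]
The operator $\sT_{q,\Ju}$ performs the simultaneous substitutions $\sx^{(j)}_\Ju\mapsto q\sx^{(j+1)}_\Ju$ for $j\in J$. Selections are \emph{disjoint} if they have no variable in common, in which case their operators commute.

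Let $\mathcal S^{(i)}_n$ be the collection of unordered sets $\bJ$ of $n$ pairwise disjoint selections, each with $i\in J$. For such $\bJ$, let $\Delta^{(i)}_\bJ$ be obtained from $\Delta(x^{(i)})$ by substituting $t\sx^{(i+1)}_\Ju$ for $\sx^{(i)}_\Ju$, for all $\Ju\in\bJ$.

\begin{dfn}
For $i\in I$ and $1\le n\le N_i$, let
\begin{align}\label{E:Min}
\Mac^{(i)}_n=\sum_{\bJ\in\mathcal S^{(i)}_n}
\frac{\Delta^{(i)}_\bJ}{\Delta(x^{(i)})}\cdot
\prod_{\Ju\in\bJ}\sC^{(i)}_\Ju\cdot\prod_{\Ju\in\bJ}\sT_{q,\Ju},
\end{align}
where
\begin{align}\label{E:C}
\sC^{(i)}_\Ju=
\prod_{j:\,h(j)<h(i)}\frac{\sx^{(j)}_\Ju}{\sx^{(j+1)}_\Ju}\cdot
\prod_{j\in J\setminus\{i\}}\frac{(q-t)\sx^{(j+1)}_\Ju}{q\sx^{(j+1)}_\Ju-\sx^{(j)}_\Ju}\cdot
\prod_{j\ne i}\ \prod_{l:\,x^{(j)}_l\ne\sx^{(j)}_\Ju}
\frac{t\sx^{(j+1)}_\Ju-x^{(j)}_l}{\sx^{(j)}_\Ju-x^{(j)}_l}.
\end{align}
\end{dfn}

\begin{thm}\label{T:main}
For any $r\ge1$, permutation $u$ of $I$, $r$-core $\gamma$, and $\la\in\Y^\gamma_N$, one has
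\[
\Mac^{(i)}_n\cdot P^u_\la(X_\Nd)=e_n\big(\sS^{(i)}_\la\big)\,P^u_\la(X_\Nd)
\qquad(i\in I,\ 1\le n\le N_i).
\]
The $N$ operators $\Mac^{(i)}_n$ are commuting, algebraically independent endomorphisms of $\La_\Nd$ with one-dimensional joint eigenspaces.
\end{thm}

\begin{ex}
Let $r=N=4$ and $\gamma=\varnothing$, and let $u$ transpose $1$ and $2$. This $u$ cannot be reached from $u_0$ by Remark~\ref{R:sym}. We have $h=u$ and one variable $x_j$ at each vertex. The operator $\Mac^{(2)}_1$ has eight terms. The term $J=\{0,2\}$ sends $f(x_0,x_1,x_2,x_3)$ to
\[
\frac{(q-t)x_0}{q^2x_2-x_0}\cdot\frac{tx_2-x_1}{qx_2-x_1}\cdot\frac{tx_0-x_3}{qx_0-x_3}\cdot
f(q^2x_2,x_1,q^2x_0,x_3).
\]
The whole operator acts in degree one by
\begin{align*}
x_0&\mapsto qx_0,& x_2&\mapsto q^2t^3x_2-qt(q-t)x_0,\\
x_1&\mapsto tx_1+t(q-t)x_2,& x_3&\mapsto tx_3+qt^2(q-t)x_2-(q-t)^2x_0.
\end{align*}
Thus $P^u_{(4)}=x_3+\frac{q-t}{1-q^3t}(x_0+qx_1+q^2x_2)$ has eigenvalue $t$, and indeed $\sS^{(2)}_{(4)}=\{t\}$.
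\end{ex}

\begin{ex}
Let $r=2$, $N=3$, $\gamma=\varnothing$ and $u=u_0$. Then $\Nd=(2,1)$ and $h(0)=0$. In the variables $(x_1,x_2\mid y)$,
\begin{align*}
\Mac^{(0)}_2f={}&qt\,\frac{(tx_1-y)(tx_2-y)}{(qx_1-y)(qx_2-y)}\,f(q^2x_1,q^2x_2\mid y)\\
&-\left(\frac{t(q-t)x_1(tx_2-y)}{(x_1-x_2)(qx_1-y)}\,f(qy,q^2x_2\mid qx_1)+(x_1\leftrightarrow x_2)\right).
\end{align*}
The eigenvalues on $P^u_\varnothing=1$ and $P^u_{(1,1)}=y$ are $t^2$ and $qt$.
\end{ex}

\subsection{The alternant formula}
List all the variables in one row, with a rescaling:
\begin{align}\label{E:z}
(z_1,\dotsc,z_N)=(x^{(0)},\,qx^{(1)},\,\dotsc,\,q^{r-1}x^{(r-1)}).
\end{align}
Write $Z^{(i)}=(z_a)_{a\in\cB_i}$. From now on $\prec$ is the following order: for $a\in\cB_i$ and $b\in\cB_j$, we have $a\prec b$ if $h(i)<h(j)$, or if $i=j$ and $a<b$. Put $\widehat Y_a=q^{h(i)}Y_a$ for $a\in\cB_i$, and
\begin{align}\label{E:A}
\cA(f)=\frac{\sum_{\sigma\in\fS_\Nd}\mathrm{sgn}(\sigma)\,\sigma(f)}{\prod_{i\in I}\Delta(Z^{(i)})}.
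\end{align}

\begin{thm}\label{T:alt}
Let $r,u,\gamma$ be arbitrary and $\la\in\Y^\gamma_N$.
\begin{enumerate}
\item With $E^\prec_\eta$ taken at the parameters $(p,\tau)=(q^r,t/q)$,
\[
P^u_\la(X_\Nd)=q^{-\sum_{i=0}^{r-1}i\,|\la^{(u(i))}|}\,\cA\big(E^\prec_{\eta(\la)}\big).
\]
\item For an $\fS_\Nd$-invariant Laurent polynomial $F$ in $N$ variables, define an operator on $\La_\Nd$ by $\sD_Ff=\cA\big(F(\widehat Y_1,\dotsc,\widehat Y_N)(z^{\eta(\gamma)}f)\big)$. Then
\[
\sD_F\cdot P^u_\la(X_\Nd)=F\big(\sS^{(0)}_\la,\dotsc,\sS^{(r-1)}_\la\big)\,P^u_\la(X_\Nd).
\]
\end{enumerate}
\end{thm}

Since $\cA$ sends a monomial to zero or to a signed product of Schur polynomials, part (1) converts the tableau formula for permuted-basement polynomials \cite{Fe,Al} into a signed Schur expansion of $P^u_\la$.

\subsection{Recovering the ordinary theory}
If $r=1$, a selection is a single variable and $\sC^{(0)}_\Ju=1$, so \eqref{E:Min} agrees with \eqref{E:M} term by term. Theorem~\ref{T:alt}(1) becomes the known relation between antisymmetric Macdonald polynomials with parameters $(q,t/q)$ and symmetric ones with parameters $(q,t)$; see \cite[Ch.~5]{Mac2}.

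\subsection{Relation to the operators of Orr, Shimozono and Wen}
Take $u=u_0$ and $N$ divisible by $r$. The formula defining $\Nd$ gives a constant vector for the empty partition. Adding a box of residue $j$ (row minus column) raises $N_{j-1}$ and lowers $N_j$ by one. So we obtain exactly the $\gamma$-compatible dimension vectors of \cite{OS1}.

Now $h(j)=r-1-j$, and the first product in \eqref{E:C} telescopes to $\sx^{(i+1)}_\Ju/\sx^{(0)}_\Ju$. The coefficient in \cite{OS1} contains a factor $\sx^{(j)}_\Ju/(\sx^{(j)}_\Ju-t\sx^{(j+1)}_\Ju)$ for each $j$. For $j\notin J$ it equals $(1-t/q)^{-1}$. For $j\in J$ it combines with the factor $(t\sx^{(j+1)}_\Ju-\sx^{(j)}_\Ju)/\sx^{(j)}_\Ju$ to give $-1$, which cancels against $(-1)^{|J|}$. Comparing the remaining factors gives
\[
\Mac^{(i)}_1=(1-t/q)^{r-1}\,\Mac^{(i+1)},
\]
where $\Mac^{(i+1)}$ is the operator as printed in \cite{OS1}. The main theorem of \cite{OS1} is therefore the case $n=1$, $u=u_0$, $r\mid N$ of Theorem~\ref{T:main}, once this normalizing constant is supplied.

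The operator $D_{i,n}$ of \cite{OSW} has eigenvalue $e_n(\sS^{(i)}_\la)$ on $P^{u_0}_\la(X_\Nd;q^{-1},t^{-1})$. By Remark~\ref{R:sym}, after the relabeling $j\mapsto-j$ it acts on $\La_\Nd$ as our $\Mac^{(-i)}_n$ for $u(j)=j-1$. Thus \eqref{E:Min} provides the simplification anticipated in \cite[\S1]{OSW}.

\section{Proof of the alternant formula}

\subsection{Nonsymmetric polynomials}\label{SS:E}

\begin{lem}\label{L:conj}
Let $\prec$ be any total order, let $\prec'$ be its image under $s_a$, and let $\ep=\ep(a,a+1)$ be computed from $\prec$. Then $T_a^\ep Y^\prec_b=Y^{\prec'}_{s_a(b)}T_a^\ep$ for all $b$.
\end{lem}

\begin{proof}
By \eqref{E:Y} there are words $W,W'$ with
\begin{align}\label{E:W}
Y^\prec_a=WT_a^\ep,\quad Y^{\prec'}_{a+1}=T_a^\ep W,\qquad
Y^\prec_{a+1}=T_a^{-\ep}W',\quad Y^{\prec'}_a=W'T_a^{-\ep}.
\end{align}
This settles $b=a,a+1$. For other $b$, put $\alpha=\ep(b,a)$ and $\beta=\ep(b,a+1)$. The word $Y^\prec_b$ contains a pair $T_{c+1}^\beta T_c^\alpha$, with $c=a$ if $b>a+1$ and $c=a-1$ if $b<a$. The word $Y^{\prec'}_b$ differs from it only in that $\alpha$ and $\beta$ are exchanged. The braid relations imply
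\[
T_c^\ep T_{c+1}^\beta T_c^\alpha=T_{c+1}^\alpha T_c^\beta T_{c+1}^\ep
\]
unless $\ep=\alpha=-\beta$, and transitivity of $\prec$ excludes that case. Move $T^\ep_a$ through $Y^\prec_b$ from left to right, using this relation once and \eqref{E:rel} at $\omega$. It commutes with every other factor that it meets.
\end{proof}

\begin{lem}\label{L:tri}
Let $\theta\in[0,1)^N$ with $\theta_a\ne\theta_{a+1}$, and let $\ep$ be the sign of $\theta_a-\theta_{a+1}$. Then
\[
T_a^\ep z^\eta\in\tau^d z^{s_a\eta}+\sum_{\zeta+s_a\theta\,\lhd\,\eta+\theta}\K z^\zeta,
\]
where $d=1$ if $\eta_a+\theta_a>\eta_{a+1}+\theta_{a+1}$ and $d=0$ otherwise.
\end{lem}

\begin{proof}
The case $\eta_a=\eta_{a+1}$ is clear. Write $[k,l]=z_a^kz_{a+1}^l$. For $k>l$, with $\Sigma=\sum_{0<e<k-l}[k-e,l+e]$, one computes
\begin{align*}
T_a^-[k,l]&=\tau[l,k]+(\tau-1)\Sigma,&
T_a^+[k,l]&=\tau[l,k]+(\tau-1)(\Sigma+[k,l]),\\
T_a^+[l,k]&=[k,l]+(1-\tau)\Sigma,&
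T_a^-[l,k]&=[k,l]+(1-\tau)(\Sigma+[l,k]).
\end{align*}
For each term $z^\zeta$ after the first, the entries $a,a+1$ of $\zeta+s_a\theta$ lie strictly between those of $\eta+\theta$ and have the same sum. For the terms of $\Sigma$ this holds because $\theta\in[0,1)^N$. For the two remaining terms it holds by the choice of $\ep$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:E}]
By Lemma~\ref{L:conj}, the $Y_a$ are simultaneously conjugate to a permutation of Cherednik's operators, so they commute. Apply the factors of \eqref{E:Y} to $z^\eta$ one at a time, permuting the entries of $\theta$ along the way. When the factor with sign $\ep(a,b)$ acts, its two positions hold $\theta_a,\theta_b$ in this order, so Lemma~\ref{L:tri} applies. The factor $\omega$ rotates the exponents and $\theta$, and multiplies the leading term by $p^{\eta_a}$. At the end $\theta$ is restored. Hence
\[
Y_az^\eta\in p^{\eta_a}\tau^{d_a(\eta)}z^\eta+\sum_{\zeta+\theta\lhd\eta+\theta}\K z^\zeta.
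\]
The diagonal entries determine $\eta$, so the joint spectrum is simple. The proposition follows.
\end{proof}

\subsection{Descent to $\La_\Nd$}
For any composition $\mathbf m$ of the number of variables, define $\cA_{\mathbf m}$ as in \eqref{E:A}, using consecutive blocks of sizes $\mathbf m$. Call $a$ \emph{internal} if $a$ and $a+1$ lie in one block. The kernel of $\cA_{\mathbf m}$ is the sum, over internal $a$, of the spaces of $s_a$-invariants, because modulo this sum $\sigma f\equiv\mathrm{sgn}(\sigma)f$. The operator $(1+\tau)^{-1}(T_a^++1)$ is a projection onto the $s_a$-invariants. Therefore
\begin{align}\label{E:ker}
\ker\cA_{\mathbf m}=\sum_{a\text{ internal}}\operatorname{im}(T_a^++1).
\end{align}

Return to the blocks $\cB_i$ and the order of Theorem~\ref{T:alt}, and write $E_\eta=E_\eta^\prec$. If $a$ is internal, then $a+1$ is the successor of $a$ under $\prec$. So in Lemma~\ref{L:conj} we have $Y^{\prec'}_b=Y^\prec_b$ for $b\ne a,a+1$, and $T_a^\pm$ commutes with these $Y_b$. Also $W=W'$ in \eqref{E:W}, which gives
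\begin{align}\label{E:Bern}
T_a^+Y_a=Y_{a+1}T_a^-,\qquad T_a^-Y_{a+1}=Y_aT_a^+.
\end{align}
As $T_a^+-T_a^-$ is a scalar, $T_a^+$ commutes with $Y_a+Y_{a+1}$ and $Y_aY_{a+1}$. It therefore commutes with $F(\widehat Y)$ for every $F$ as in Theorem~\ref{T:alt}, and by \eqref{E:ker}, $F(\widehat Y)$ preserves $\ker\cA$. Since $\cA(z^{\eta(\gamma)}f)=f$ for $f\in\La_\Nd$, we conclude that
\begin{align}\label{E:desc}
\sD_F\circ\cA=\cA\circ F(\widehat Y).
\end{align}

\begin{lem}\label{L:R}
For $\la\in\Y^\gamma_N$ put $R_\la=\cA(E_{\eta(\la)})$.
\begin{enumerate}
\item $R_\la\in s^u_\la(Z)+\sum_{\mu\lhd\la}\K s^u_\mu(Z)$, where $s^u_\mu(Z)$ is $s^u_\mu$ at $X^{(i)}=Z^{(i)}$.
\item $\sD_FR_\la=F(\sS^{(0)}_\la,\dotsc,\sS^{(r-1)}_\la)R_\la$.
\item $\cA(E_\zeta)$ is a multiple of $R_\la$ if $\zeta\in\fS_\Nd\eta(\la)$, and is zero if $\zeta$ lies in no such orbit.
\end{enumerate}
\end{lem}

\begin{proof}
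Write $\eta=\eta(\la)$. For small $\varepsilon>0$, Proposition~\ref{P:E} applies to $\theta_a=h(i)/r+\varepsilon a$ $(a\in\cB_i)$.

(1) We have $\cA(z^\eta)=s^u_\la(Z)$. Let $z^\zeta$ be another monomial of $E_\eta$ with $\cA(z^\zeta)\ne0$. Then $\zeta\in\fS_\Nd\eta(\mu)$ for some $\mu\in\Y^\gamma_N$, and $\cA(z^\zeta)=\pm s^u_\mu(Z)$. Letting $\varepsilon\to0$ in $\zeta+\theta\lhd\eta+\theta$ and using \eqref{E:beads}, we get $\mu\unlhd\la$. Suppose $\mu=\la$. On each block $\eta$ decreases and $\theta$ increases, so the rearrangement inequality gives $\|\zeta+\theta\|^2\ge\|\eta+\theta\|^2$. This contradicts strict dominance.

(2) Let $a\in\cB_i$ correspond to $k$ under \eqref{E:beads}. Then $\la_k-k\equiv u(i)$ and $d_a(\eta)=N-k$. The eigenvalue of $\widehat Y_a$ on $E_\eta$ is thus $q^{r\eta_a+h(i)}(t/q)^{N-k}=q^{\la_k}t^{N-k}$. Now use \eqref{E:desc}.

(3) By \eqref{E:desc}, the $\sD_F$ act on $\cA(E_\zeta)$ by a character of the algebra of invariants $F$. This character determines the $\fS_\Nd$-orbit of $(p^{\zeta_a}\tau^{d_a(\zeta)})_a$, and hence that of $\zeta$. By (1), the $R_\la$ form a basis of $\La_\Nd$, and their characters belong to distinct orbits. The claim follows.
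\end{proof}

\subsection{The Cauchy identity}\label{SS:Cauchy}
Let $\Omega$ be the plethystic exponential. It turns sums into products, and $\Omega[g(q,t)zw]=\exp\sum_{d\ge1}g(q^d,t^d)(zw)^d/d$. For integers $a,b$ put
\[
g_{ab}=\frac{1-\tau}{1-p}\ \ (a>b),\qquad
g_{aa}=\frac{1-p\tau}{1-p},\qquad
g_{ab}=\frac{p(1-\tau)}{1-p}\ \ (a<b).
\]
The Mimachi--Noumi kernel is $K=\Omega\big[\sum_{a,b=1}^Ng_{ab}z_aw_b\big]$. A bar will denote inversion of $q$ and $t$, with the $z_a$ and $w_b$ fixed. For the usual order the next lemma is \cite[Theorem 2.1]{MN}, and we follow their proof.

\begin{lem}\label{L:K}
$K=\sum_\eta b_\eta E_\eta(z)\overline{E_\eta}(w)$ for some $b_\eta\in\K$.
\end{lem}

\begin{proof}
For an operator $B$, let $B\otimes\overline B$ act by $B$ on $z$ and by $\overline B$ on $w$. The sum $\sum g_{ab}z_aw_b$ is fixed by $\omega\otimes\overline\omega$, so $K$ is too. Next,
\begin{align}\label{E:g}
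g_{ab}=g_{aa}-1\ \ (a<b),\qquad g_{ab}=g_{aa}-\tau\ \ (a>b).
\end{align}
Hence $K$ is the product of $k=(1-z_aw_{a+1})(1-\tau z_{a+1}w_a)$ and a series symmetric both in $z_a,z_{a+1}$ and in $w_a,w_{a+1}$. Applying $T_a^+$ in $z$ to $k$ gives
\[
\tau k-(z_a-\tau z_{a+1})(\tau w_a-w_{a+1}),
\]
and so does applying $(\overline{T_a^+})^{-1}=\tau-(\tau w_a-w_{a+1})\partial_a$ in $w$. Thus $K$ is fixed by $T_a^+\otimes\overline{T_a^+}$ and by its inverse $T_a^-\otimes\overline{T_a^-}$. It is therefore fixed by all $Y_a\otimes\overline{Y_a}$. These operators are diagonal in the basis $E_\eta(z)\overline{E_\zeta}(w)$, and all their eigenvalues are $1$ only if $\eta=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:alt}]
Let $W^{(j)}=(w_b)_{b\in\cB_j}$. Inside $\Omega$, a list of variables stands for its sum. By \eqref{E:g},
\[
K=\Omega\Big[\sum_{i,j=0}^{r-1}g_{ij}Z^{(i)}W^{(j)}\Big]\cdot
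\prod_{i}\ \prod_{\substack{a,b\in\cB_i\\a<b}}(1-z_aw_b)(1-\tau z_bw_a).
\]
Apply $\cA$ in both $z$ and $w$. The first factor is invariant. The second has degree less than $N_i$ in each variable of the $i$-th block, so its image is a constant in $\Z[\tau]$. This constant is nonzero. Indeed, at $\tau=0$ only the top term $\prod(-z_aw_b)$ has large enough degree to contribute, and it contributes $\pm1$. Lemmas~\ref{L:K} and~\ref{L:R}(3) now give, for some $b'_\la\in\K$,
\begin{align}\label{E:Cauchy}
\Omega\Big[\sum_{i,j}g_{ij}Z^{(i)}W^{(j)}\Big]
=\sum_{\la\in\Y^\gamma_N}b'_\la R_\la(z)\overline{R_\la}(w).
\end{align}

Substitute $Z^{(i)}=q^ix^{(i)}$ and $W^{(j)}=q^{-j}y^{(j)}$. As $\chi^r=1$,
\[
\frac{1-t\chi}{1-q\chi}=\tau+\frac{1-\tau}{1-p}\sum_{e=0}^{r-1}q^e\chi^e.
\]
So $\Phi^{-1}$ is the plethystic substitution $X^{(j)}\mapsto\sum_iq^{i-j}g_{ij}X^{(i)}$. Define a matrix $G$, indexed by $\Y^\gamma$, by $\Phi^{-1}s^u_\nu=\sum_\mu G_{\mu\nu}s^u_\mu$. By the Cauchy identity for Schur functions, the left side of \eqref{E:Cauchy} equals $\sum_{\mu,\nu}G_{\mu\nu}s^u_\mu(x)s^u_\nu(y)$.

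Work in a fixed degree $d$. Call a matrix \emph{lowering} if its $(\mu,\nu)$ entry vanishes unless $\mu\unlhd\nu$, and \emph{raising} if its transpose is lowering. By a \emph{Gauss factorization} we mean an expression as a unipotent lowering matrix times a raising matrix. An invertible matrix has at most one. Definition~\ref{D:P} says precisely that $G$ has a Gauss factorization $G=PQ$ in which the columns of $P$ are the expansions of the $P^u_\la$.

Let a subscript $N$ denote the principal submatrix on $\Y^\gamma_N$. By \eqref{E:Cauchy} and Lemma~\ref{L:R}(1), $G_N$ has a Gauss factorization whose first factor has as columns the expansions of
\begin{align}\label{E:Rn}
q^{-\sum_ii|\la^{(u(i))}|}R_\la
\end{align}
in the basis $s^u_\mu(x)$. For large $N$ we have $G_N=G$, so the $P^u_\la$ exist and are unique. For arbitrary $N$, upward closure of $\Y^\gamma_N$ gives $G_N=P_NQ_N$, and this matrix is invertible because $Q$ has nonzero diagonal entries. By uniqueness, \eqref{E:Rn} equals $P^u_\la(X_\Nd)$. This proves (1), and (2) follows from Lemma~\ref{L:R}(2).
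\end{proof}

\section{Proof of the operator formula}

It remains to compute $\sD_F$ when $F$ is an elementary symmetric function of one block. For $r=1$ this is Cherednik's derivation of \eqref{E:M} \cite{Ch}. The new step is to carry $n$ variables across each of the other blocks.

\subsection{Crossing a block}
Let $L$ be a set of $m$ variables and $v$ a further variable. For $y\in L\cup\{v\}$ put
\[
c^-_L(v,y)=\prod_{l\in(L\cup\{v\})\setminus\{y\}}\frac{\tau v-l}{y-l},\qquad
c^+_L(v,y)=\frac yv\,c^-_L(v,y).
\]
Lagrange interpolation gives
\begin{align}\label{E:Lag}
\sum_yc^-_L(v,y)\,y^k=\tau^kv^k\ \ (0\le k\le m),\qquad
\sum_yc^+_L(v,y)\,y^k=\tau^{k+1}v^k\ \ (0\le k<m).
\end{align}
For a sign $\ep$, define an operator on polynomials in $n+m$ variables by
\[
U^\ep_{n,m}=(T^\ep_m\dotsm T^\ep_1)(T^\ep_{m+1}\dotsm T^\ep_2)\dotsm(T^\ep_{m+n-1}\dotsm T^\ep_n).
\]

\begin{lem}\label{L:cross}
Let $\tilde g$ be a polynomial in $n+m$ variables and $g=\cA_{(n,m)}\tilde g$. For $V=(v_1,\dotsc,v_n)$,
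\[
\big(\cA_{(m,n)}U^\ep_{n,m}\tilde g\big)(L\mid V)=
\sum_{\mathbf y}\frac{\Delta(\mathbf y)}{\Delta(V)}\prod_{s=1}^nc^\ep_L(v_s,y_s)\cdot
g\big(\mathbf y\mid(L\cup V)\setminus\mathbf y\big),
\]
where $\mathbf y=(y_1,\dotsc,y_n)$ runs over tuples of distinct variables with $y_s\in L\cup\{v_s\}$.
\end{lem}

\begin{proof}
Write $U=U^\ep_{n,m}$. The braid relations give $UT^\pm_a=T^\pm_{m+a}U$ for $1\le a<n$, and $UT^\pm_{n+a}=T^\pm_aU$ for $1\le a<m$. By \eqref{E:ker}, the left side depends only on $g$. Both sides are linear over the ring of polynomials symmetric in all $n+m$ variables.

\emph{Step 1: $n=1$.} Let $\ep=-$. By linearity we may take $g=z_1^k$ with $0\le k\le m$, and $\tilde g=z^\eta$ with $\eta=(k,m-1,\dotsc,1,0)$. Apply Lemma~\ref{L:tri} repeatedly, starting from $\theta=(0,\frac12,\dotsc,\frac12)$. It shows that $Uz^\eta$ is $\tau^kz^{(m-1,\dotsc,0,k)}$ plus multiples of monomials $z^\zeta$ with
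\[
\zeta+(\tfrac12,\dotsc,\tfrac12,0)\lhd\eta+\theta.
\]
No entry of $\eta+\theta$ exceeds $m$, so $\zeta_1,\dotsc,\zeta_m\le m-1$. If these $m$ numbers were distinct, the two vectors displayed would be rearrangements of each other, contrary to strictness. So $\cA_{(m,1)}z^\zeta=0$, and the left side is $\tau^kv_1^k$. By \eqref{E:Lag}, so is the right side. The case $\ep=+$ follows, since the relation $z_{a+1}T_a^+=T_a^-z_a$ gives $U^+_{1,m}=z_{m+1}^{-1}U^-_{1,m}z_1$.

\emph{Step 2: general $n$.} By linearity we may assume that $g$ involves only the first $n$ variables. So we may take
\[
\tilde g=f_1(z_1)\dotsm f_n(z_n)\prod_{a=1}^mz_{n+a}^{m-a},\qquad
g=\frac{\det(f_s(z_a))_{s,a=1}^n}{\Delta(z_1,\dotsc,z_n)},
\]
with $f_s\in\K[y]$. Put $f^\sharp(v)=\sum_{y\in L\cup\{v\}}c_L^\ep(v,y)f(y)$. Then $\Delta(V)$ times the right side is $\det(f_s^\sharp(v_a))$. Applying Step 1 to each of the $n$ factors of $U$, we find that $\Delta(V)$ times the left side is the antisymmetrization in $V$ of
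\[
\Psi=\sum_{y_1,\dotsc,y_n}\ \prod_{s=1}^nc^\ep_{L_{s-1}}(v_s,y_s)f_s(y_s).
\]
Here $L_0=L$, $y_s$ runs over $L_{s-1}\cup\{v_s\}$, and $L_s=(L_{s-1}\cup\{v_s\})\setminus\{y_s\}$.

The determinant and the antisymmetrization of $\Psi$ are multilinear in $f_1,\dotsc,f_n$. Both are alternating, since they depend only on $g$. Extend them $\K(L)$-multilinearly to $f_s\in\K(L)[y]$; the two formulas remain valid. The space $\K(L)[y]$ is spanned by the polynomials vanishing on $L$ and the monomials $y^k$ with $k<m$. We may therefore assume that $f_1,\dotsc,f_e$ vanish on $L$ and that $f_{e+1},\dotsc,f_n$ are such monomials.

In $\Psi$, the vanishing forces successively $y_s=v_s$ and $L_s=L$ for $s=1,\dotsc,e$, and the $s$-th factor is $f_s^\sharp(v_s)$. Now sum over $y_n,y_{n-1},\dotsc,y_{e+1}$ in this order. By \eqref{E:Lag}, the $s$-th sum does not depend on $L_{s-1}$ and equals $f_s^\sharp(v_s)$. Hence $\Psi=\prod_sf_s^\sharp(v_s)$, whose antisymmetrization is $\det(f_s^\sharp(v_a))$.
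\end{proof}

\subsection{Going around the cycle}
Fix $i$ and $1\le n\le m=N_i$. Write $\cB_j=\{o_j+1,\dotsc,o_j+N_j\}$ and $o=o_i$. For $j\ne i$, let $\ep_j$ be $+$ if $h(j)<h(i)$ and $-$ otherwise, and let $W_j$ be the word $T^{\ep_j}_{o_j+N_j}\dotsm T^{\ep_j}_{o_j+1}$. For any word $W$, let $W[s]$ be obtained by adding $s$ to all indices. Put
\[
A=W_{i-1}\dotsm W_0,\qquad B=(W_{r-1}\dotsm W_{i+1})[-1],\qquad \rho=A\omega B.
\]
With $H_a^\pm=T^\pm_{o+a}$, formula \eqref{E:Y} reads
\[
Y_{o+a}=H^+_{a-1}\dotsm H^+_1\,\rho\,H^-_{m-1}\dotsm H^-_a\qquad(1\le a\le m).
\]

\begin{lem}\label{L:rho}
\begin{enumerate}
\item $Y_{o+1}\dotsm Y_{o+n}=\tau^{\binom n2}\rho^n\,\Theta_n$, where $\Theta_n=U^-_{n,m-n}[o]$.
\item $\rho^n=U_{i-1}\dotsm U_0\,\omega^n\,U_{r-1}\dotsm U_{i+1}$, where $U_j=U^{\ep_j}_{n,N_j}[o_j]$ for $j<i$ and $U_j=U^{\ep_j}_{n,N_j}[o_j-n]$ for $j>i$.
\end{enumerate}
\end{lem}

\begin{proof}
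(1) The case $n=1$ is the formula for $Y_{o+1}$. Let $n<m$. Moving the last letter of each of the $n$ factors of $\Theta_n$ to the right gives $\Theta_n=U^-_{n,m-n-1}[o+1]\,H_1^-\dotsm H_n^-$. By \eqref{E:rel}, $H^-_{a+1}\rho=\rho H^-_a$ for $1\le a\le m-2$. Therefore
\[
\Theta_nY_{o+n+1}=\tau^n\rho\;U^-_{n,m-n-1}[o]\;H^-_{m-1}\dotsm H^-_{n+1}=\tau^n\rho\,\Theta_{n+1},
\]
which is the inductive step.

(2) For $0\le s\le m-2$ the indices in $B[-s]$ are at least $o+2$, so $B[-s]$ commutes with $A$. By \eqref{E:rel} and induction on $n$,
\[
\rho^n=A\,A[1]\dotsm A[n-1]\;\omega^n\;B[1-n]\dotsm B[-1]\,B.
\]
If $j<j'$ and $s<s'$, the indices in $W_j[s]$ and $W_{j'}[s']$ differ by at least two, so these words commute. Collecting the factors with the same $j$ gives (2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $F$ be $e_n$ of the variables indexed by $\cB_i$, and let $\sD=q^{-nh(i)}\sD_F$. We show that $\sD_Ff=\Mac^{(i)}_nf$ for $f\in\La_\Nd$.

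\emph{Step 1: reduction to $\rho^n$.} Put $[m]!=\prod_{k=1}^m\frac{1-\tau^k}{1-\tau}$ and
\[
\varphi=f\cdot\prod_{\substack{a,b\in\cB_i\\a<b}}(z_a-\tau z_b)\cdot\prod_{a\notin\cB_i}z_a^{\eta(\gamma)_a}.
\]
Then $\cA\varphi=[m]!\,f$ by \cite[III (1.4)]{Mac}. Moreover $H_a^+\varphi=-\varphi$ and $H_a^-\varphi=-\tau\varphi$ for $1\le a<m$.

For $S\subset\cB_i$ let $Y_S=\prod_{a\in S}Y_a$. If $a\in S$ and $a+1\in\cB_i\setminus S$, then $Y_{s_aS}=\tau^{-1}T_a^+Y_ST_a^+$ by \eqref{E:Bern}. Since $\cA T_a^+=-\cA$ by \eqref{E:ker}, we get $\cA Y_{s_aS}\varphi=\tau^{-1}\cA Y_S\varphi$. Summing over the $n$-subsets $S$ and using \eqref{E:desc},
\[
[m]!\,\sD f=\frac{\tau^{-n(m-n)}[m]!}{[n]!\,[m-n]!}\,\cA\,Y_{o+1}\dotsm Y_{o+n}\varphi.
\]
As $\Theta_n\varphi=(-\tau)^{n(m-n)}\varphi$, Lemma~\ref{L:rho}(1) gives
\begin{align}\label{E:Df}
\sD f=\tau^{\binom n2}\cA\rho^n\psi,\qquad \psi=\frac{(-1)^{n(m-n)}}{[n]!\,[m-n]!}\,\varphi.
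\end{align}

\emph{Step 2: expansion.} Let $\cA'$ and $\cA''$ be the operators $\cA_{\mathbf m}$ obtained by splitting $\cB_i$ into parts of sizes $(m-n,n)$ and $(n,m-n)$, respectively. We display only the variables of this block, with $|V|=n$ and $|L|=m-n$. By \cite[III (1.4)]{Mac} again,
\begin{align}\label{E:split}
(\cA'\psi)(L\mid V)=f\cdot\prod_{v\in V,\,l\in L}(\tau v-l).
\end{align}
For any polynomial $g$, decomposing $\fS_m$ into cosets gives
\begin{align}\label{E:merge}
\cA g=\sum_{V\sqcup L=Z^{(i)}}\frac{(\cA''g)(V\mid L)}{\prod_{v\in V,\,l\in L}(v-l)}.
\end{align}
Finally, for a composition $\mathbf m$ of $N-n$,
\begin{align}\label{E:wrap}
\cA_{(n,\mathbf m)}\,\omega^n=p^{\binom n2}\omega^n\cA_{(\mathbf m,n)},\qquad
(\omega^ng)(V\mid\cdots)=g(\cdots\mid pV).
\end{align}

Apply \eqref{E:merge} to \eqref{E:Df}, and write $V=\xi^{(i)}=(\xi_1^{(i)},\dotsc,\xi_n^{(i)})$. Then move $\cA''$ to the right through the factors in Lemma~\ref{L:rho}(2), using Lemma~\ref{L:cross} and \eqref{E:wrap}, until it becomes $\cA'$. The blocks are met in the order $j=i-1,\dotsc,0,r-1,\dotsc,i+1$. At block $j$, Lemma~\ref{L:cross} replaces the current tuple $\xi^{(j+1)}$ by a tuple $\xi^{(j)}$ of distinct entries with $\xi_s^{(j)}\in Z^{(j)}\cup\{\xi^{(j+1)}_s\}$. At $\omega^n$, the tuple $\xi^{(0)}$ is replaced by $\xi^{(r)}=p\xi^{(0)}$. Each block is met only once, so no denominator vanishes.

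Let $\Ju_s$ select the variable giving $\xi_s^{(i)}$ and those giving the $\xi^{(j)}_s$ that are chosen from $Z^{(j)}$. By \eqref{E:z},
\[
\xi_s^{(j)}=q^j\,\sx^{(j)}_{\Ju_s}\qquad(0\le j\le r),
\]
and $\bJ=\{\Ju_1,\dotsc,\Ju_n\}$ runs exactly once over $\mathcal S^{(i)}_n$. In the final argument of $\cA'\psi$, each selected $\xi_s^{(j)}$ has been replaced in its block by $\xi_s^{(j+1)}$. On $f$ this is the substitution $\prod_s\sT_{q,\Ju_s}$. By \eqref{E:split}, its coefficient in $\sD f$ is
\begin{align}\label{E:coef}
(\tau p)^{\binom n2}\prod_{s}\prod_{l\in L}\frac{\tau\xi_s^{(i+1)}-l}{\xi_s^{(i)}-l}\cdot
\prod_{j\ne i}\frac{\Delta(\xi^{(j)})}{\Delta(\xi^{(j+1)})}\cdot
\prod_s\prod_{j\ne i}c^{\ep_j}_{Z^{(j)}}\big(\xi_s^{(j+1)},\xi_s^{(j)}\big).
\end{align}

\emph{Step 3: simplification.} The product of $\Delta(\xi^{(j)})/\Delta(\xi^{(j+1)})$ over all $0\le j<r$ is $p^{-\binom n2}$. So the part of \eqref{E:coef} preceding the factors $c^{\ep_j}$ equals
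\[
\frac{\Delta(\tau\xi^{(i+1)})}{\Delta(\xi^{(i)})}\prod_s\prod_{l\in L}\frac{\tau\xi_s^{(i+1)}-l}{\xi_s^{(i)}-l}
=\frac{\Delta^{(i)}_\bJ}{\Delta(x^{(i)})},
\]
because $\tau\xi_s^{(i+1)}=q^i\,t\sx^{(i+1)}_{\Ju_s}$. By homogeneity,
\[
c^-_{Z^{(j)}}\big(\xi_s^{(j+1)},\xi_s^{(j)}\big)=c^-_{x^{(j)}}\big(q\sx^{(j+1)}_{\Ju_s},\sx^{(j)}_{\Ju_s}\big),
\]
which is the contribution of the vertex $j$ to the second and third products in \eqref{E:C}. Each of the $h(i)$ vertices with $\ep_j=+$ contributes the additional factor $\sx^{(j)}_{\Ju_s}/(q\sx^{(j+1)}_{\Ju_s})$. The last product in \eqref{E:coef} is therefore $q^{-nh(i)}\prod_s\sC^{(i)}_{\Ju_s}$, and $\sD_F=\Mac^{(i)}_n$.

The eigenvalue equation and commutativity now follow from Theorem~\ref{T:alt}(2). The eigenvalues $\sum_kq^{\la_k}t^{N-k}$ of $\sum_i\Mac_1^{(i)}$ are distinct, so the joint eigenspaces are lines. For any partition $\nu$ with at most $N$ parts, $\la=\gamma+r\nu$ lies in $\Y^\gamma_N$ and has $\la_k\equiv\gamma_k$ for all $k$. The corresponding points $(q^{\la_k}t^{N-k})_k$ are Zariski dense in $\K^N$, which gives algebraic independence.
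\end{proof}

\end{document}
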